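\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\p{{\mathbb P}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\kk{\mathbf{k}}
\newcommand\kb{\overline{\mathbf{k}}}
\newcommand\car{\mathrm{char}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Embeddings of Affine Spaces into Quadrics of Every Dimension}
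\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every field $\kk$ and every $n\ge 2$, we show that the split smooth affine quadric of dimension $n$ contains exactly $\max(|\kk|,\aleph_0)$ classes of hypersurfaces isomorphic to $\A^{n-1}$, up to automorphisms of the quadric. Blanc and van Santen found infinitely many classes for $n=2,3$. For $n\ge4$ our hypersurfaces are explicit, depend on arbitrarily many moduli, and have complements that are not even stably isomorphic. The proof uses an $\A^1$-bundle over a hypersurface built from a cuspidal curve, and the critical loci of the defining equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We work over a field $\kk$, with algebraic closure $\kb$. Closed subvarieties of an affine variety $X$, or closed embeddings into $X$, are called \emph{equivalent} when they lie in the same orbit of $\Aut(X)$. If $X$ has dimension $n$, a \emph{hyperplane} of $X$ is a closed subvariety isomorphic to $\A^{n-1}_\kk$. Non-equivalent hyperplanes give non-equivalent embeddings $\A^{n-1}_\kk\hookrightarrow X$.

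\medskip

The Embedding Problem of Kraft's list \cite{Kraft} asks in particular whether all hyperplanes of $\A^n_\kk$ are equivalent. In characteristic zero, this is the Abhyankar--Sathaye conjecture. The present situation is the following:
\begin{enumerate}
\item the answer is positive for $n=2$ and $\car(\kk)=0$ \cite{AM,Suzuki};
\item it is negative for $n\ge2$ and $\car(\kk)>0$ (see \cite[\S3.2]{BvS});
\item it is negative for $n\ge 4$ and $\kk=\C$, by a recent example of OpenAI \cite{OpenAI1}; a second example, in dimension four, is given in \cite{OpenAI2}.
\end{enumerate}
Related counterexamples to the cancellation and stable variable problems, with arbitrarily many parameters, are constructed in \cite{ADWW}.

\medskip

Blanc and van Santen \cite{BvS} raised the same question for quadrics. The split smooth affine quadric $Q_n\subset\A^{n+1}_\kk$ is given by
\[
Q_{2m-1}\colon\ \sum_{i=1}^m t_iu_i=1,\qquad\qquad Q_{2m}\colon\ \sum_{i=1}^m t_iu_i=z(z+1),
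\]
and its \emph{standard} hyperplane is given by $t_1=1$. They proved that $Q_2$ and $Q_3\simeq\SL_2$ contain infinitely many non-equivalent hyperplanes, over any field. Their proofs rest on the geometry of surfaces and on the structure of $\Aut(\A^2)$. The work on higher-dimensional quadrics that we know of goes in the opposite direction: isomorphisms between smooth subvarieties of small dimension extend to the quadric \cite{Kaliman}. We settle the case of hyperplanes in all dimensions.

\begin{theorem}\label{Thm:Main}
For each field $\kk$ and each $n\ge2$, the set of equivalence classes of hyperplanes of $Q_n$ has cardinality $\max(|\kk|,\aleph_0)$. Moreover:
\begin{enumerate}
\item if $n\ge3$, there are $\max(|\kk|,\aleph_0)$ hyperplanes $H_i\subset Q_n$ whose complements are pairwise non-isomorphic, even over $\kb$;
\item if $n\ge4$, they can be chosen such that, for each $r\ge0$, the varieties $(Q_n\setminus H_i)\times\A^r$ are pairwise non-isomorphic over $\kb$.
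\end{enumerate}
\end{theorem}

This cardinality is the largest possible one, as it is the number of all closed subvarieties of $Q_n$.

\medskip

In dimension $n\ge4$, a single formula provides the hyperplanes, and it applies to many varieties other than $Q_n$. For a regular function $h$ on a smooth variety, we denote by $\Crit(h)$ the zero set of $dh$, with its reduced structure.

\begin{theorem}\label{Thm:Family}
Let $\kk$ be any field, let $n\ge4$, write $w=(w_1,\dots,w_{n-4})$, and let $q\in\kk[z,w]$ be a polynomial such that
\[
X=\Spec\big(\kk[t,u,a,b,z,w]/(tu+ab-q)\big)
\]
is smooth over $\kk$. Define the following functions on $X$:
\[
x=a^2+tz,\qquad y=ax+t^2b,\qquad s=x^2z-2tabx-t^3b^2 .
\]
For each non-zero $g\in\kk[S,w]$, put $\sigma=s\,g(s,w)$ and
\[
h_g=t+s\,g(s,w)^2\,(3x^2+3x\sigma^2-2y\sigma).
\]
Let $H_g\subset X$ be given by $h_g=1$, and let $U_g\subset\A^{n-3}_\kk=\Spec(\kk[S,w])$ be given by $Sg\neq0$. Then the following hold.
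\begin{enumerate}
\item\label{Fam1} The morphism $h_g\colon X\to\A^1_\kk$ is a trivial $\A^{n-1}$-bundle over $\A^1_\kk\setminus\{0\}$. In particular, $H_g$ is a hyperplane of $X$.
\item\label{Fam2} The variety $\Crit(h_g)$ is contained in $h_g^{-1}(0)$ and is isomorphic to $U_g\times\A^1$.
\item\label{Fam3} Assume that $(X\setminus H_g)\times\A^r$ and $(X\setminus H_{g'})\times\A^r$ are isomorphic over $\kb$, for some $r\ge0$. Then $U_g\times\A^{r+1}$ and $U_{g'}\times\A^{r+1}$ are isomorphic over $\kb$. Furthermore:
\begin{enumerate}
\item\label{Fam3a} if $g,g'\in\kk[S]$, then an element of $\PGL_2(\kb)$ sends the subset $\{Sg=0\}\cup\{\infty\}$ of $\p^1(\kb)$ onto $\{Sg'=0\}\cup\{\infty\}$;
\item\label{Fam3b} if $w_1\cdots w_{n-4}$ divides $g$ and $g'$, then $U_g\simeq U_{g'}$ over $\kb$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on Theorem~\ref{Thm:Family} are in order.
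\begin{enumerate}
\item The varieties $X$ include $Q_n$ and, more generally, each smooth affine quadric of dimension $n\ge4$ whose quadratic part splits off two hyperbolic planes. For $q=z$ we get $X\simeq\A^n_\kk$. So $\A^n_\kk$ also has $\max(|\kk|,\aleph_0)$ classes of hyperplanes for $n\ge4$, in every characteristic.
\item By \eqref{Fam3a}, the polynomials $g\in\kk[S]$ of degree $d$ yield at least $d-1$ moduli.
\item Each non-empty principal open subset of the torus $\Gm^{n-3}$ is of the form $U_g$ with $g$ as in \eqref{Fam3b}. Its isomorphism class over $\kb$ is therefore an invariant of some hyperplane of $Q_n$.
\end{enumerate}
\end{remark}

The starting point of Theorem~\ref{Thm:Family} is due to \cite{OpenAI1}. There, $\A^4_\C$ is mapped onto an open part of the threefold $ts=x^3-y^2$ with affine lines as fibres, by invariants that appear in \cite{Maubach}. A translation along the cusp then produces a hyperplane whose equation has a critical point. The use of critical loci to distinguish embeddings is found in \cite{SY}. We add two things. The first is a bundle of this kind whose total space is an open subset of the quadric (Proposition~\ref{Prop:Bundle}). The second is the free parameter $g$, together with the computation of the entire critical locus, which lets us separate the hyperplanes from each other and not only from the standard one.

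\medskip

In dimension three we use fibred planes of the type given in \cite[Example~5.5]{BvS}.

\begin{theorem}\label{Thm:SL2}
Let $\kk$ be any field. For each $N\ge3$ and each $e\in\kk[t]$ with $\deg(e)<N$ and $e\equiv1+t\pmod{t^3}$, the equation $t^Nb=a(a-e)$ defines a hyperplane $H_{N,e}$ of
\[
Q_3=\Spec\big(\kk[t,u,a,b]/(tu+ab-1)\big).
\]
If $Q_3\setminus H_{N,e}$ and $Q_3\setminus H_{N',e'}$ are isomorphic over $\kb$, then $(N,e)=(N',e')$.
\end{theorem}

That $\SL_2$ contains uncountably many non-equivalent planes when $\kk$ is uncountable is stated in \cite[Theorem~3(3)]{BvS}. However, the planes used for this in the first arXiv version of that article are all equivalent (Remark~\ref{Rem:Pr}). Theorem~\ref{Thm:SL2} thus also supplies a proof of that statement.

Over an algebraically closed field, these results decide the question for all smooth quadrics, apart from the affine spaces of dimension two and three.

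\begin{corollary}\label{Cor:AllQuadrics}
Let $\kk$ be algebraically closed and let $Q\subset\A^{n+1}_\kk$ be a smooth irreducible quadric hypersurface, with $n\ge2$, isomorphic neither to $\A^2_\kk$ nor to $\A^3_\kk$. If $Q\simeq\Gm\times\A^{n-1}_\kk$, all its hyperplanes are equivalent. Otherwise, it has infinitely many pairwise non-equivalent hyperplanes.
\end{corollary}

In characteristic zero, the extension theorem \cite[Theorem~2]{BvS} for $\SL_2$ holds in all dimensions too.

\begin{theorem}\label{Thm:Ext}
Let $\car(\kk)=0$ and $n\ge2$. An automorphism of the standard hyperplane $\A^{n-1}_\kk\subset Q_n$ is the restriction of an automorphism of $Q_n$ if and only if its Jacobian determinant is $\pm1$.
\end{theorem}

One feature of the case $n=2$ is not generalised here. The lines of \cite[Theorem~1]{BvS} have no non-trivial automorphism that extends to $Q_2$, whereas all our hyperplanes have some (Remark~\ref{Rem:Ga}). We also say nothing about lines in $\SL_2(\C)$, or about quadrics of Witt index one; see the questions at the end.

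\section{Line bundles and units}
We will use two standard facts.

\begin{lemma}\label{Lem:Trivial}
Let $B$ be an affine variety such that $\kk[B]$ is a unique factorisation domain. Then every Zariski locally trivial $\A^1$-bundle over $B$ is trivial.
\end{lemma}
\begin{proof}
As $B$ is reduced, the transition maps are affine on the fibres. The bundle is then a torsor under a line bundle, and it is trivial because $\Pic(B)=0$ and $H^1(B,\mathcal O_B)=0$.
\end{proof}

\begin{lemma}\label{Lem:Units}
Let $F\in\kk[v_1,\dots,v_{n-1}]$ be non-constant and let $X\subset\A^{n+1}_\kk$ be given by $tu=F$.
\begin{enumerate}
\item The ring $\kk[X]$ is a domain and $\kk[X]^*=\kk^*$.
\item Let $f,f'\in\kk[X]$ be prime elements and let $r\ge0$. Each isomorphism
\[
\varphi\colon\{f\ne0\}\times\A^r\longrightarrow\{f'\ne0\}\times\A^r
\]
satisfies $\varphi^*(f')=\lambda f^{\pm1}$ for some $\lambda\in\kk^*$.
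\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $tu-F$ is irreducible. The units of $\kk[X][1/t]=\kk[t^{\pm1},v]$ are the $\lambda t^j$, and $t$ is not a unit of $\kk[X]$ since $F$ is not constant. This gives (1). As $f$ is prime, the group of units of $\{f\neq0\}\times\A^r$ modulo $\kk^*$ is infinite cyclic, generated by $f$. The same holds for $f'$, which gives (2).
\end{proof}

The lemma applies to the quadrics $Q_n$ with $n\ge2$ and to the varieties $X$ of Theorem~\ref{Thm:Family}, over $\kk$ and over $\kb$.

\section{Quadrics of dimension at least four and the proof of Theorem~\ref{Thm:Family}}
We keep the notation of Theorem~\ref{Thm:Family}.

\subsection{An $\A^1$-bundle over a cuspidal hypersurface}
The functions $x,y,s$ satisfy
\[
x^3-y^2=x^2(x-a^2)-2t^2abx-t^4b^2=ts .
\]
They therefore define a morphism
\[
\pi\colon X\longrightarrow Y=\Spec\big(\kk[t,x,y,s,w]/(ts-x^3+y^2)\big).
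\]
Let $\Sigma_Y\subset Y$ be the closed set given by $t=x=0$. Its preimage is the closed set $\Sigma_X\subset X$ given by $t=a=0$.

\begin{proposition}\label{Prop:Bundle}
The variety $Y\setminus\Sigma_Y$ is smooth, and $\pi\colon X\setminus\Sigma_X\to Y\setminus\Sigma_Y$ is a Zariski locally trivial $\A^1$-bundle.
\end{proposition}
\begin{proof}
We show that the open sets $t\ne0$ and $x\neq0$ of $Y$ are open subsets of affine spaces, over which $\pi$ is a trivial $\A^1$-bundle.

$(i)$ We have $\kk[Y][1/t]=\kk[t^{\pm1},x,y,w]$ and $\kk[X][1/t]=\kk[t^{\pm1},a,b,z,w]$. Since $z=(x-a^2)/t$ and $b=(y-ax)/t^2$, the second ring is the polynomial ring in $a$ over the first one.

$(ii)$ Let $B=\kk[Y][1/x]$, and put $\theta=y/x$ and $\zeta=s/x^2$. The equation of $Y$ becomes $x=\theta^2+t\zeta$, so
\[
B=\kk[t,\theta,\zeta,w]\big[1/(\theta^2+t\zeta)\big].
\]
Let $P=\kk[t,a,b,z,w][1/x]$, so that $\kk[X][1/x]=P[u]/(tu+ab-q)$. Put $\beta=b/x$. As $x=a^2+tz$ does not involve $b$, the ring $P$ is the localisation at $x$ of the polynomial ring $\kk[t,a,\beta,z,w]$. The definitions of $y$ and $s$ give
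\[
\theta=a+t^2\beta,\qquad \zeta=z-2ta\beta-t^3\beta^2 .
\]
This is a triangular change of variables from $(a,z)$ to $(\theta,\zeta)$ over $\kk[t,\beta,w]$. Hence $P=B[\beta]$ is a polynomial ring in one variable over $B$.

Modulo $tP$ we have $ab=ax\beta\equiv y\beta$ and $z\equiv\zeta$. There is thus $\rho\in B[\beta]$ such that
\[
tu+ab-q(z,w)=tu'+y\beta-q(\zeta,w),\qquad\text{where } u'=u+\rho .
\]
The element $x^3=y^2+ts$ is a unit of $B$, so we can find $\alpha_1,\alpha_2\in B$ with $\alpha_1t+\alpha_2y=1$. The elements $E=tu'+y\beta$ and $T=\alpha_1\beta-\alpha_2u'$ then satisfy $B[\beta,u']=B[E,T]$. Since $q(\zeta,w)\in B$, we obtain
\[
\kk[X][1/x]=B[E,T]/(E-q(\zeta,w))\simeq B[T].\qedhere
\]
\end{proof}

\subsection{Translations along the cusp}
We fix a non-zero $g\in\kk[S,w]$ and write $h=h_g$. The formulas for $\sigma$ and $h$ only involve $t,x,y,s,w$, so we may also view them as functions on $Y$.

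\begin{lemma}\label{Lem:Phi}
The map
\[
\Phi\colon(t,x,y,s,w)\mapsto(h,\ x+\sigma^2,\ y+\sigma^3,\ s,\ w)
\]
is an automorphism of $Y$. The function $h$ vanishes on $\Sigma_Y$.
\end{lemma}
\begin{proof}
The formula defines a triangular automorphism of the ambient affine space, because $\sigma$ depends only on $(s,w)$ and $h-t$ depends only on $(x,y,s,w)$. It preserves the polynomial $ts-x^3+y^2$, since
\[
(x+\sigma^2)^3-(y+\sigma^3)^2-(x^3-y^2)=\sigma^2(3x^2+3x\sigma^2-2y\sigma)=(h-t)s .
\]
On $\Sigma_Y$ we have $t=x=y=0$, whence $h=0$.
\end{proof}

\begin{lemma}\label{Lem:CritY}
The critical locus of $h$ on $Y\setminus\Sigma_Y$ is contained in $h^{-1}(0)$, and $(s,w)$ maps it isomorphically onto $U_g$.
\end{lemma}
\begin{proof}
We first look for the singular points of the fibres of $t\colon Y\to\A^1$. At such a point, the derivatives of $ts-x^3+y^2$ with respect to $s,x,y$ vanish, so $t=3x^2=2y=0$. Then $x^3=y^2$, and as $2$ and $3$ are not both zero in $\kk$, we get $t=x=y=0$. Conversely, these derivatives and those with respect to $w$ vanish where $t=x=y=0$.

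As $h=t\circ\Phi$, the singular points of the fibres of $h$ form the set
\[
C=\{h=0,\ x=-\sigma^2,\ y=-\sigma^3\},
\]
which $(s,w)$ maps isomorphically onto $\A^{n-3}$. The critical locus of $h$ on the smooth variety $Y\setminus\Sigma_Y$ is $C\setminus\Sigma_Y$. At a point of $C$ with $\sigma\ne0$ we have $x\neq0$. At a point of $C$ with $\sigma=0$ we have $x=y=0$, so $t=h=0$. Hence $C\setminus\Sigma_Y$ is the open subset of $C$ given by $\sigma=s\,g(s,w)\neq0$.
\end{proof}

\begin{lemma}\label{Lem:CritSigma}
The function $h\colon X\to\A^1_\kk$ has no critical point on $\Sigma_X$.
\end{lemma}
\begin{proof}
The functions $x,y,s$ belong to the ideal $I=(t,a)$ of $\kk[X]$, and $h-t$ belongs to $(sx,sy)\subset I^2$. So $dh=dt$ at each point of $\Sigma_X$.

At such a point we have $q(z,w)=0$. This forces $dq\ne0$ at $(z,w)$, as otherwise $X$ would be singular at $(0,0,0,0,z,w)$. The differential of the equation of $X$ at our point is $u\,dt+b\,da-dq$, which is then linearly independent of $dt$. Thus $dt$ is non-zero on the tangent space of $X$.
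\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Family}$]
\eqref{Fam1}: By Lemma~\ref{Lem:Phi}, we have
\[
\kk[Y][1/h]=\kk[h^{\pm1},\,x+\sigma^2,\,y+\sigma^3,\,w],
\]
which is a polynomial ring in $n-2$ variables over $\kk[h^{\pm1}]$, and the open subset $h\ne0$ of $Y$ does not meet $\Sigma_Y$. Over this subset, $\pi$ is a trivial $\A^1$-bundle by Proposition~\ref{Prop:Bundle} and Lemma~\ref{Lem:Trivial}. So $\kk[X][1/h]$ is a polynomial ring in $n-1$ variables over $\kk[h^{\pm1}]$. In particular, $\kk[X]/(h-1)$ is a polynomial ring in $n-1$ variables over $\kk$.

\eqref{Fam2}: By Lemma~\ref{Lem:CritSigma}, $\Crit(h)$ is contained in $X\setminus\Sigma_X$, where $\pi$ is smooth. It is therefore the preimage of the critical locus of $h$ on $Y\setminus\Sigma_Y$. By Lemma~\ref{Lem:CritY} and Proposition~\ref{Prop:Bundle}, it lies in $h^{-1}(0)$ and is an $\A^1$-bundle over $U_g$. This bundle is trivial by Lemma~\ref{Lem:Trivial}.

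\eqref{Fam3}: We may assume that $\kk=\kb$. The elements $f=h_g-1$ and $f'=h_{g'}-1$ are prime by \eqref{Fam1}. By Lemma~\ref{Lem:Units}, an isomorphism
\[
(X\setminus H_g)\times\A^r\longrightarrow(X\setminus H_{g'})\times\A^r
\]
pulls $f'$ back to $\lambda f^{\pm1}$. It thus sends the critical locus of $f$ onto that of $f'$. By \eqref{Fam2}, these loci are isomorphic to $U_g\times\A^{r+1}$ and $U_{g'}\times\A^{r+1}$.

The resulting isomorphism identifies the subalgebras generated by the units. If $g\in\kk[S]$, this subalgebra of $\kk[U_g\times\A^{r+1}]$ is $\kk[S,1/(Sg)]$. So in case \eqref{Fam3a}, the curves $\A^1\setminus\{Sg=0\}$ and $\A^1\setminus\{Sg'=0\}$ are isomorphic, and each isomorphism between them extends to $\p^1$. In case \eqref{Fam3b}, the generators $S$, $w_i$ and $1/(Sg)$ of $\kk[U_g]$ are all units, so the subalgebra is $\kk[U_g]$. The same holds for $g'$, whence $U_g\simeq U_{g'}$.
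\end{proof}

\section{The quadric of dimension three and the proof of Theorem~\ref{Thm:SL2}}
In dimension three, the invariant is the isomorphism type of the other fibres of the equation. These are Danielewski surfaces, classified by Wilkens \cite{Wilkens} over $\C$ and by Crachiola over any field.

\begin{proposition}[\cite{Crachiola}]\label{Prop:Crachiola}
For $M\ge2$ and $d\in\kk[t]$ with $d(0)\neq0$ and $\deg(d)<M$, let $D_{M,d}\subset\A^3_\kk$ be the surface given by $t^My=z(z+d(t))$. If $D_{M,d}\simeq D_{M',d'}$, then $M=M'$ and $d'(t)=\eta\, d(\mu t)$ for some $\eta,\mu\in\kk^*$.
\end{proposition}

\subsection{The fibres of the equation}
Let $N,e$ be as in Theorem~\ref{Thm:SL2}. We put
\[
R=\kk[t,u,a,b]/(tu+ab-1),\qquad f=t^Nb-a(a-e),
\]
and $R_c=R/(f-c)$ for $c\in\kk$. The rings $R$ and $R/(t)=\kk[a^{\pm1},u]$ are domains, and the class of $f-c$ in the latter is $-(a^2-a+c)\neq0$. So $t$ is not a zero-divisor in $R_c$. We can thus identify $R_c$ with the subring of $R_c[1/t]=\kk[t^{\pm1},a]$ generated by $t$, $a$ and
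\[
b=\frac{a^2-ea+c}{t^N},\qquad u=\frac{1-ab}{t}.
\]

\begin{lemma}\label{Lem:ZeroFibre}
The ring $R_0$ is a polynomial ring in two variables over $\kk$.
\end{lemma}
\begin{proof}
In $R_0$ we have $(a-e)(1-tu)=(a-e)ab=t^Nb^2$. As $1-tu$ is invertible modulo $t^N$, the element $\theta=(a-e)/t^N$ belongs to $R_0$. Modulo $tR_0$ we have $a\equiv1$ and $a^2\theta=ab\equiv1$, so $\xi=(\theta-1)/t$ belongs to $R_0$. Conversely, the elements
\[
a=e+t^N(1+t\xi),\qquad b=a(1+t\xi),\qquad u=\frac{1-a^2(1+t\xi)}{t}
\]
belong to $\kk[t,\xi]$. Hence $R_0=\kk[t,\xi]$.
\end{proof}

\begin{lemma}\label{Lem:OtherFibres}
Let $\kk$ be algebraically closed and let $c\in\kk^*$ with $4c\neq1$. Then $\Spec(R_c)\simeq D_{N+1,d}$, where $d$ satisfies, modulo $t^N$,
\[
d^2\equiv e^2-4c\quad\text{if }\car(\kk)\neq2,\qquad d\equiv e\quad\text{if }\car(\kk)=2 .
\]
\end{lemma}
\begin{proof}
Modulo $tR_c$ we have $ab\equiv1$ and $a^2-a+c\equiv0$, so $cb\equiv1-a$. Hence $R_c$ contains
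\[
v=\frac1t\Big(b-\frac{1-a}{c}\Big)=\frac{G}{t^{N+1}},\qquad\text{where}\quad G=a^2-ea+c-t^N\,\frac{1-a}{c}.
\]
Conversely, $b=(1-a)/c+tv$ belongs to $\kk[t,a,v]$. Modulo $t\,\kk[t,a,v]$ we have
\[
c(1-ab)\equiv a^2-a+c\equiv t^Nb\equiv0,
\]
so $u$ belongs to $\kk[t,a,v]$ too. Thus $R_c=\kk[t,a,G/t^{N+1}]$.

The polynomial $G$ is monic of degree $2$ in $a$, and its reduction $a^2-a+c$ modulo $t$ has distinct roots. By Hensel's lemma, $G\equiv(a-\rho_1)(a-\rho_2)\pmod{t^{N+1}}$ for some $\rho_1,\rho_2\in\kk[t]$ of degree at most $N$ with $\rho_1(0)\ne\rho_2(0)$. Writing $z=a-\rho_1$ and $d=\rho_1-\rho_2$, we get
\[
R_c=\kk\big[t,\,z,\,z(z+d)/t^{N+1}\big]\simeq\kk[D_{N+1,d}].
\]
The congruences for $d$ follow from $\rho_1+\rho_2\equiv e$ and $\rho_1\rho_2\equiv c\pmod{t^N}$.
\end{proof}

\subsection{Comparing the complements}

\begin{proof}[Proof of Theorem~$\ref{Thm:SL2}$]
By Lemma~\ref{Lem:ZeroFibre}, $H_{N,e}$ is a hyperplane. For the second assertion we may assume that $\kk=\kb$. Let $f,f'$ be the equations associated with $(N,e)$ and $(N',e')$; they are prime by Lemma~\ref{Lem:ZeroFibre}. By Lemma~\ref{Lem:Units}, an isomorphism of the complements sends each fibre $f=c$, with $c\ne0$, onto the fibre $f'=c'$, where $c'=\lambda c^{\pm1}$. We choose $c$ such that $4c\ne1$ and $4c'\neq1$. Lemma~\ref{Lem:OtherFibres} and Proposition~\ref{Prop:Crachiola} yield $N=N'$ and $d'(t)=\eta\, d(\mu t)$, for some $\eta,\mu\in\kk^*$.

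If $\car(\kk)=2$, then $e'(t)\equiv\eta\, e(\mu t)\pmod{t^N}$. The coefficients of $1$ and $t$ give $\eta=\mu=1$, so $e\equiv e'\pmod{t^N}$.

If $\car(\kk)\neq2$, then
\[
e'(t)^2-4c'\equiv\eta^2\big(e(\mu t)^2-4c\big)\pmod{t^N}.
\]
Both $e^2$ and $e'^2$ are congruent to $1+2t+t^2$ modulo $t^3$, and $N\ge3$. The coefficients of $t$ and $t^2$ give $\eta^2\mu=\eta^2\mu^2=1$, so $\mu=\eta^2=1$. The constant terms then give $c=c'$. Hence $t^N$ divides $(e-e')(e+e')$, and as $e(0)+e'(0)=2\neq 0$, we again get $e\equiv e'\pmod{t^N}$.

In both cases $e=e'$, because the degrees are smaller than $N$.
\end{proof}

\begin{remark}\label{Rem:Pr}
In \cite[Lemma~5.10]{BvS} (first arXiv version), the planes of $\SL_2=\{xy-tu=1\}$ given by
\[
P_r=ty-(x-t)(x-1-t^2r(t)),\qquad r\in\kk[t],
\]
are claimed to be pairwise non-equivalent. But the automorphism
\[
(t,u,x,y)\mapsto\big(t,\ u+x(x-t)r(t),\ x,\ y+t(x-t)r(t)\big)
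\]
preserves $xy-tu$ and pulls $P_0$ back to $P_r$. The existence of infinitely many classes is not affected, as it also follows from \cite[Example~5.5 and Proposition~5.8]{BvS}.
\end{remark}

\section{Counting hyperplanes and the proof of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
Let $\kappa=\max(|\kk|,\aleph_0)$. The ring $\kk[Q_n]$ is Noetherian of cardinality $\kappa$, so there are at most $\kappa$ classes. Equivalent hyperplanes have isomorphic complements, so for $n\ge3$ it suffices to prove (1) and (2).

For $n=2$, the proof of \cite[Theorem~1]{BvS} provides $\kappa$ non-equivalent lines. For $n=3$ we apply Theorem~\ref{Thm:SL2}, as there are $\kappa$ pairs $(N,e)$.

For $n\ge4$, the quadric $Q_n$ is one of the varieties $X$ of Theorem~\ref{Thm:Family}, and we apply Assertion~\eqref{Fam3a}. If $\kk$ is finite, we take polynomials $g\in\kk[S]$ such that the numbers of roots of $Sg$ in $\kb$ are pairwise distinct. If $\kk$ is infinite, we take $g=(S-1)(S-\lambda)$ with $\lambda\in\kk\setminus\{0,1\}$. Each orbit of $\PGL_2(\kb)$ contains at most six of the sets $\{0,1,\lambda,\infty\}$, so we can select $\kappa$ values of $\lambda$ that give distinct orbits.
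\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Cor:AllQuadrics}$]
By the classification of quadratic forms, $Q$ is isomorphic to $\A^n_\kk$ or to $Q_m\times\A^{n-m}_\kk$ with $1\le m\le n$, where $Q_1=\Gm$.

If $m=1$, the projection to $\Gm$ is constant on each hyperplane. The hyperplanes are then the fibres of this projection, which are all equivalent.

If $m=2$, we use that $Q_2$ is the complement of the diagonal in $\p^1\times\p^1$, so $\Pic(Q)\simeq\Z^2/\Z(1,1)\simeq\Z$. For each $d\ge1$, there is a line $C_d\subset Q_2$ whose closure has bidegree $(1,d+1)$ \cite[Lemmas~2.1 and~2.2]{BvS}. The class of $C_d\times\A^{n-2}$ is $\pm d$, and $\Aut(Q)$ acts on $\Pic(Q)$ by $\pm1$. These hyperplanes are therefore pairwise non-equivalent.

In the remaining cases, either $Q\simeq Q_3$ and Theorem~\ref{Thm:SL2} applies, or $n\ge4$ and $Q$ is one of the varieties of Theorem~\ref{Thm:Family}. We then conclude as in the proof of Theorem~\ref{Thm:Main}.
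\end{proof}

\section{Extensions of automorphisms and the proof of Theorem~\ref{Thm:Ext}}

\begin{proof}[Proof of Theorem~$\ref{Thm:Ext}$]
We write the equation of $Q_n$ as $tu=F(v)$, with $t=t_1$ and $v\in\A^{n-1}_\kk$. The $v_i$ are coordinates on the standard hyperplane $H=\{t=1\}$. Let $\psi\in\Aut(H)$.

Suppose that $\psi$ has Jacobian determinant $1$. It is then a product of a translation, of elementary matrices, and of an automorphism $\psi_1$ fixing the origin with differential the identity. Multiply the translation vector and the off-diagonal entries of the matrices by $t$, and replace $\psi_1(v)$ with $t^{-1}\psi_1(tv)$. This gives an automorphism $\Psi_t$ of $\A^{n-1}$ over $\kk[t]$ with $\Psi_0=\mathrm{id}$ and $\Psi_1=\psi$. Hence $F(\Psi_t(v))=F(v)+t\rho$ for some $\rho\in\kk[t,v]$, and
\[
(t,u,v)\mapsto(t,\,u+\rho,\,\Psi_t(v))
\]
is an automorphism of $Q_n$ extending $\psi$. Moreover, $F$ is preserved by an affine involution of determinant $-1$, namely $t_2\leftrightarrow u_2$ if $n\ge3$ and $z\mapsto-1-z$ if $n=2$. So all automorphisms of Jacobian determinant $\pm1$ extend.

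Conversely, suppose that $\varphi\in\Aut(Q_n)$ extends $\psi$. These maps are defined over a finitely generated field, so we may assume that $\kk=\C$. By Lemma~\ref{Lem:Units}, $\varphi^*(t-1)=\lambda(t-1)$ for some $\lambda\in\C^*$, so $\varphi$ permutes the fibres of $t$. The fibre $t=0$ is isomorphic to $Q_{n-2}\times\A^1$, where $Q_0$ consists of two points, and it is the only one that is not contractible. It is thus preserved, whence $\varphi^*(t)=t$.

The form $\omega=t^{-1}dt\wedge dv_1\wedge\dots\wedge dv_{n-1}$ is, up to sign, the Poincar\'e residue along $Q_n$, so it is regular and nowhere zero. Hence $\varphi^*\omega=J\omega$ with $J\in\C^*$. Since $\varphi^*(t)=t$, the constant $J$ is the Jacobian determinant of $\psi$. After an affine change of coordinates, $Q_n(\C)$ is given by $\sum z_i^2=1$. It retracts onto the real sphere $S^n$, on which $\omega$ is a non-zero multiple of the usual volume form. As $\varphi$ acts by $\pm1$ on $H_n(Q_n(\C),\Z)=\Z[S^n]$, integrating over $S^n$ gives $J=\pm1$.
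\end{proof}

\begin{remark}\label{Rem:Ga}
The hyperplanes of Theorem~\ref{Thm:Family} admit non-trivial automorphisms that extend. Indeed, write $\kk[X][1/h_g]=\kk[h_g^{\pm1},\xi_1,\dots,\xi_{n-1}]$. For large $M$, the automorphism $\xi_1\mapsto\xi_1+h_g^M$ and its inverse preserve the finitely generated algebra $\kk[X]$, and they act on $H_g$ by a translation. The same argument applies to $H_{N,e}$, using $R[1/t]=\kk[t^{\pm1},f,a]$ and $a\mapsto a+t^M$.
\end{remark}

\begin{question}
For $n\ge3$, does $Q_n$ contain a hyperplane none of whose non-trivial automorphisms extends to $Q_n$?
\end{question}

\begin{question}
Let $n\ge3$. Are all hyperplanes of the real quadric $tu=1+v_1^2+\dots+v_{n-1}^2$, which has Witt index one, equivalent?
\end{question}

\end{document}
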